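# A linear bound for 2-intersecting families in finite circle geometries

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that in a Miquelian Möbius, Laguerre or Minkowski plane of order $q$, a family of circles which pairwise meet in two points has fewer than $100q$ members. This determines the order of magnitude in a problem going back to Blokhuis and Bruen, for which the known upper bounds were about $q^2/2$.

We also prove that in a Miquelian Möbius or Minkowski plane of prime order $p$, all but $O(p)$ circles of any intersecting family pass through one point. This is best possible up to the constant. Both proofs rest on the Bogomolov instability of a vector bundle constructed from the Frobenius map.

## 1 Introduction

The theorem of Erdős, Ko and Rado [EKR61] states that if $n>2k$, then a largest family of pairwise intersecting $k$-subsets of an $n$-set consists of all $k$-subsets through one element. Such questions can be asked in any incidence structure. A family of blocks is *$t$-intersecting* if any two of its members share at least $t$ points, and *intersecting* if this holds for $t=1$.

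We consider the circles of a finite Möbius, Laguerre or Minkowski plane of order $q$. Two distinct circles share at most two points, so only $t=1$ and $t=2$ are of interest.

For $t=1$, the largest families in the known planes were determined by Meagher and Spiga [MS11] and by Adriaensen [Adr21, Adr22]. They have about $q^2$ members. By [Adr22], an intersecting family with at least $\frac1{\sqrt2}q^2+2\sqrt2q+8$ circles has a common point, or a common nucleus in a Laguerre plane of even order.

The case $t=2$ has been much less tractable. Blokhuis and Bruen [BB89] proved the upper bound $\frac12q(q+1)+1$ for Möbius planes. They improved it by about $q/4$ for ovoidal planes of odd order, and constructed families of size about $3q/2$. Adriaensen [Adr21] obtained bounds of about $q^2/2$ for Laguerre and Minkowski planes, and the sharp bound $q$ for ovoidal Laguerre planes of even order. His computations suggested that the truth is always roughly linear in $q$, and he listed the problem as open. Apart from that one case, we know of no published bound of order $o(q^2)$.

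Our first theorem confirms the linear behaviour.

**Theorem 1.1.** *A 2-intersecting family in a Miquelian Möbius, Laguerre or Minkowski plane of order $q$ has fewer than $100q$ circles.*

There are at least $q-1$ circles through two non-parallel points, so the largest 2-intersecting families have size $\Theta(q)$.

**Corollary 1.2.**

1. *A subset of $\mathrm{PGL}(2,q)$ in which any two elements agree on two points of $\mathrm{PG}(1,q)$ has fewer than $100q$ elements.*
2. *In every known finite circle geometry of order $q$, other than the Möbius planes of the Suzuki–Tits ovoids, a 2-intersecting family has fewer than $200q$ circles.*

Our second theorem returns to $t=1$. For prime orders it describes intersecting families down to linear size.

**Theorem 1.3.** *There is an absolute constant $C$ with the following property. If $\mathcal F$ is an intersecting family in a Miquelian Möbius or Minkowski plane of prime order $p$, then some point lies on all but at most $Cp$ circles of $\mathcal F$.*

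The bound has the right order. Indeed, the circles containing at least two of three fixed, pairwise non-parallel points form an intersecting family, and every point is missed by at least $p-2$ of them.

Primality cannot be dropped. In the Minkowski plane of order $r^2$, the subgroup $\mathrm{PGL}(2,r)$ gives an intersecting family of $r^3-r$ circles, with at most $r^2$ through any point.

The proofs use algebraic surfaces rather than association schemes, and several ideas are borrowed. Bounding configurations of curves through Chern numbers goes back to Hirzebruch [Hir83] and Miyaoka [Miy84]. Extracting geometry from an unstable bundle is the method of Reider [Rei88], made available in positive characteristic by Shepherd-Barron [SB91]. Planes through a point and its Frobenius image are central in the work of Stöhr and Voloch [SV86]. The inversion in §7 is an analogue of the derivation of flocks by Bader, Lunardon and Thas [BLT90].

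## 2 Preliminaries

### 2.1 Notation

We write $k$ for the algebraic closure of $\mathbb F_q$. All varieties are taken over $k$, and a point is *rational* if it is defined over $\mathbb F_q$. Vectors of $k^4$ represent points of $\mathbb P^3$, and linear forms on $k^4$ represent planes. We identify $\bigwedge^3k^4$ with the space of linear forms.

### 2.2 Circle geometries

Let $\mathcal Q\subset\mathbb P^3$ be an elliptic quadric, a quadric cone or a hyperbolic quadric, defined by a quadratic form $\kappa$ over $\mathbb F_q$. Put
$$\beta(u,v)=\kappa(u+v)-\kappa(u)-\kappa(v).$$
The tangent plane at a non-singular point $P$ is $T_P=\ker\beta(P,\cdot)$. Let $\mathcal P$ be the set of non-singular rational points. Its size $s$ is $q^2+1$, $q^2+q$ or $(q+1)^2$, respectively.

Call a plane *oval* if it contains no line of $\mathcal Q$, so that it meets $\mathcal Q$ in a smooth conic. The *circles* are the intersections of $\mathcal P$ with the oval planes defined over $\mathbb F_q$. The three types of quadric give the *Miquelian* Möbius, Laguerre and Minkowski plane of order $q$.

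Every circle has $q+1$ points. Two circles are *tangent* if they share exactly one point. If two distinct circles meet, then all common points of their conics are rational.

**Lemma 2.1** (cf. [BB89]). *If there is a 2-intersecting family of $100q$ circles, then $q\ge199$.*

*Proof.* The members through a point have distinct tangent lines there, so there are at most $q+1$ of them. Counting the incidences on one member gives $2(100q-1)\le q(q+1)$. ∎

### 2.3 Divisors and vector bundles

We use the standard theory of surfaces [Har77, Chapter V]. Let $X$ be a smooth projective rational surface.

If $A^2>0$, the Hodge index theorem says that the intersection form is negative semidefinite on $A^\perp$. Hence $(B\cdot A)^2\ge B^2A^2$, and for all divisors $B,B'$,
$$\left|B\cdot B'-\frac{(B\cdot A)(B'\cdot A)}{A^2}\right|\le\sqrt{\frac{(B\cdot A)^2}{A^2}-B^2}\ \sqrt{\frac{(B'\cdot A)^2}{A^2}-B'^2}.\tag{1}$$

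We call a section of a vector bundle *primitive* if it has finitely many zeros. A non-zero section becomes primitive after dividing out its divisorial zeros. If $y$ is primitive and $w$ is a rational section with $w\otimes y$ regular, then $w$ is regular. If $\mathcal O(G)^n$ has a primitive section, then $G$ is nef. The zero scheme of a primitive section of a rank 2 bundle has length $c_2$.

Let $V$ have rank 2, and let $V\to\mathcal N$ be a surjection onto a line bundle on a smooth curve $C$. Its kernel $V'$ is a rank 2 bundle with
$$c_1(V')=c_1(V)-C,\qquad c_2(V')=c_2(V)-c_1(V)\cdot C+\deg\mathcal N,\tag{2}$$
see [Fri98, Chapter 2].

The following is Bogomolov's instability theorem. In positive characteristic it holds on every surface which is neither of general type nor quasi-elliptic of Kodaira dimension one. We need it only for rational surfaces.

**Result 2.2** ([SB91, Theorem 7]; see also [DCF15, §2]). *Let $V$ be a rank 2 bundle on $X$ with $c_1(V)^2>4c_2(V)$. Then there are a divisor $G'$ and a primitive section of $V(G')$ such that $J=-2G'-c_1(V)$ is big.*

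Since $c_2(V(G'))\ge0$, this divisor satisfies $J^2\ge c_1(V)^2-4c_2(V)$.

## 3 Overview

Throughout §4 and §5, and in Lemma 6.1, we assume the following.

> $(*)$ We have $q\ge199$, and $q$ is odd if $\mathcal Q$ is a cone. The family $\mathcal F=\{c_1,\dots,c_N\}$ is intersecting, $N=100q$, and the number $\tau$ of unordered tangent pairs in $\mathcal F$ is at most $q^2/1000$.

In §4 we assign to a general point $x\in\mathcal Q$ a plane $y$ through $x$ and its Frobenius image. The assignment is a rational map of degree close to $q$. For almost all $i$, it sends the points of the conic of $c_i$ to the plane of $c_i$.

In §5 we show that the differential of this map has rank one. Hence $y$ and its derivatives meet in a line. This line meets $\mathcal Q$ in the Frobenius image of $x$ and in a second point $\Phi$.

If enough rational points are *simple*, in a sense defined below, then $\Phi$ has small degree. This forces $\mathcal F$ to contain tangent circles. For a smooth quadric and prime $q$, it also forces $\Phi$ to be constant.

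In §6 we show that Möbius and Minkowski planes always have enough simple points. In §7 we show the same for Laguerre planes, after applying a suitable inversion.

## 4 Interpolating the planes of a family

### 4.1 The surface and the bundle

Let $X$ be the blow-up of $\mathcal Q$ in all its rational points. It is a smooth rational surface. Let $H$ be the pull-back of a plane section, let $E_P$ be the exceptional curve over $P\in\mathcal P$, and put $E=\sum_PE_P$. For the cone, let $E_0$ be the curve over the vertex, so that $E_0^2=-2$. Otherwise put $E_0=0$. We have $H^2=2$ and $K_X\cdot H=-4$.

The strict transform of a general line of a ruling has a class $f$ with $f^2=0$ and $H\cdot f=1$. For a smooth quadric $H=f_1+f_2$, and for the cone $H=2f+E_0$.

Let $y_i$ be the plane of $c_i$, and let $C_i$ be the strict transform of its conic. Then
$$C_i\sim H-\sum_{P\in c_i}E_P,\qquad C_i^2=1-q,\qquad C_i\cdot C_j=2-|c_i\cap c_j|\quad(i\ne j).$$
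Put $D=\sum_iC_i$.

The map $X\to\mathbb P^3$ is given by a nowhere vanishing section $x=(x_0,\dots,x_3)$ of $\mathcal O(H)^4$. Write $x^q=(x_0^q,\dots,x_3^q)$. Then $\kappa(x^q)=0$, and all derivatives of $x^q$ vanish.

On $\mathbb P^3$, the components of $x\wedge x^q$ vanish simultaneously only at rational points. In affine coordinates $u_j$ over $\mathbb F_q$ centred at such a point, they include the functions $u_j^q-u_j$. So they generate its maximal ideal. Dividing $x\wedge x^q$ by the equation of $E+E_0$ therefore gives a nowhere vanishing section $\lambda$ of $\bigwedge^2k^4\otimes\mathcal O(\Lambda)$, where
$$\Lambda=(q+1)H-E-E_0.$$
In particular $\Lambda$ is nef. We have $\Lambda\cdot E_P=1$ and $\Lambda\cdot C_i=q+1$.

The section $\lambda$ defines a rank 2 subbundle $U\subset\mathcal O^4$ with determinant $\mathcal O(-\Lambda)$. Its fibre is the line through $x$ and $x^q$. At a point of $E_P$, it is the tangent line at $P$ in the corresponding direction. Let $V$ be the rank 2 bundle of linear forms vanishing on $U$.

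**Lemma 4.1.** *We have $c_1(V)=-\Lambda$, $c_2(V)\le(q+1)^2$ and $4c_2(V)-\Lambda^2\le3q^2+4q+3$.*

*Proof.* The bundle $U$ contains the subbundle $\mathcal O(-H)$, so $c_2(U)=H\cdot(\Lambda-H)=2q$. As $V$ is dual to $\mathcal O^4/U$, we get $c_1(V)=-\Lambda$ and $c_2(V)=\Lambda^2-2q$. Finally,
$$\Lambda^2=2(q+1)^2-s+E_0^2\le q^2+4q+1.\qquad∎$$

The plane $y_i$ is defined over $\mathbb F_q$, so it contains $x^q$ whenever it contains $x$. Hence $y_i$ spans a trivial subbundle of $V|_{C_i}$. The quotient is a line bundle $\mathcal N_i$ of degree $-(q+1)$.

Given a primitive section $y$ of $V(G)$, call $c_i$ *good* if $y|_{C_i}$ maps to zero in $\mathcal N_i(G)$, and *bad* otherwise. Along a good circle, $y$ is a multiple of $y_i$.

### 4.2 The interpolating section

**Proposition 4.2.** *There are a nef divisor $G$ and a primitive section $y$ of $V(G)$ with the following properties, where $g=\frac12G\cdot H$ and $z_i=G\cdot C_i$.*

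1. *$(q-1)g+\sum_iz_i\le1.15q^2$ and $G^2\le0.014q^2$.*
2. *At a general point of $X$ the plane $y$ is oval, and $G\cdot f\ge q$ for each ruling.*
3. *$q\le g\le1.16q$ and $\sum_iz_i\le0.16q^2$, and at most $0.16q$ circles are bad.*

*Proof.* Put $V_0=V$, and let $V_j$ be the kernel of $V_{j-1}\to\mathcal N_j$. The image of this map is a line bundle on $C_j$ of degree at most $-(q+1)$. By (2), we have $c_1(V_N)=-\Lambda-D$ and
$$c_2(V_j)\le c_2(V_{j-1})+\sum_{i<j}C_i\cdot C_j.$$
So $c_2(V_N)\le c_2(V)+\tau$. Also $(\Lambda+D)^2=\Lambda^2+N(q+3)+2\tau$. By Lemma 4.1,
$$c_1(V_N)^2-4c_2(V_N)\ge N(q+3)-(3q^2+4q+3)-2\tau\ge96.99q^2+290q.$$

Result 2.2 gives a non-zero section of $V_N(G')$ such that $J=\Lambda+D-2G'$ is big and $J^2\ge96.99q^2+290q$. View it as a section of $V(G')$ and divide out its divisorial zeros. We obtain a primitive section $y$ of $V(G)$, with $G'-G$ effective. The divisor $G$ is nef because $V\subset\mathcal O^4$.

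(1) Put $A=(q-1)H+2D$. Then $A\cdot C_i$ is twice the number of members of $\mathcal F$ tangent to $c_i$. Thus $A$ is nef, and
$$A\cdot D=4\tau,\qquad A^2\ge402q^2-404q,\qquad A\cdot\Lambda=202q^2+200q-2.$$
Since $J\cdot A\ge0$, the Hodge index theorem and $q\ge199$ give
$$J\cdot A\ge\sqrt{(96.99q^2+290q)(402q^2-404q)}\ge197.41q^2+200q.$$
Therefore
$$2G\cdot A\le2G'\cdot A=A\cdot\Lambda+4\tau-J\cdot A\le4.6q^2.$$
As $G\cdot A=2(q-1)g+2\sum_iz_i$, the first claim follows. Moreover $G^2\le(G\cdot A)^2/A^2\le0.014q^2$.

(2) For a bad circle, $\mathcal N_i(G)$ has a non-zero section, so $z_i\ge q+1$. By (1), some circle is good. So $y$ is oval at some point, and hence at a general point.

Let $\ell$ be a general line of a ruling, and let $\ell'\subset k^4$ be the 2-space underlying its Frobenius image. Over the strict transform of $\ell$, the quotient of $\ell'\otimes\mathcal O$ by the subbundle spanned by $x^q$ has degree $q$. The form $y$ maps this quotient to $\mathcal O(G)$. The map is non-zero, since an oval plane contains no line of $\mathcal Q$. Hence $G\cdot f\ge q$.

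(3) Part (2) gives $G\cdot H\ge2q$. The other claims follow from (1) and from $z_i\ge q+1$ for bad circles. ∎

We fix $G$ and $y$ from now on.

### 4.3 The behaviour at rational points

For $P\in\mathcal P$ put $\gamma_P=G\cdot E_P\ge0$. Call $P$ *passive* if $y$ vanishes on the plane $T_P$ at every point of $E_P$, and *active* otherwise. An active point with $\gamma_P=1$ is called *simple*. Let $n_1$ be the number of simple points.

**Lemma 4.3.**

1. *If $P$ is active, then $\gamma_P\ge1$, and $y$ vanishes on $T_P$ at no more than $\gamma_P-1$ points of $E_P$.*
2. *If $P$ is passive, then the zero scheme of $y$ meets $E_P$ in a scheme of length $\gamma_P$. If moreover $\tau=0$, then $P$ lies on at most $\gamma_P$ good circles.*
3. *$\sum_P\gamma_P^2\le2g^2<2.7q^2$.*

*Proof.* (1) On $E_P$, the line bundle $(T_P\otimes\mathcal O)/U$ has degree 1. The form $y$ induces a non-zero map from it to $\mathcal O(G)|_{E_P}$.

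(2) On $E_P$, the section $y$ equals $\beta(P,\cdot)$ times a non-zero section of a line bundle of degree $\gamma_P$. If $c_i$ is a good circle through $P$, then at the point $C_i\cap E_P$ the form $y$ is also a multiple of $y_i$. So it vanishes there. If $\tau=0$, these points are distinct for distinct $i$.

(3) Apply the Hodge index theorem to $H$ and $G+\sum_P\gamma_PE_P$. The square of the latter divisor is $G^2+\sum_P\gamma_P^2$, and $G^2\ge0$. ∎

## 5 The second base point

We write $\partial$ for a local derivation, applied in local trivialisations. Differentiating $y(x)=y(x^q)=0$ gives
$$(\partial y)(x)=-y(\partial x),\qquad(\partial y)(x^q)=0.\tag{3}$$
Consider a point off the exceptional curves where $y$ is oval. There $y$ is not the tangent plane, so $(\partial y)(x)\ne0$ for some $\partial$. Since $y(x)=0$, it follows that $y\wedge dy\ne0$ at such a point.

**Lemma 5.1.** *There are a divisor $L$, a primitive section $\eta$ of $\bigwedge^2(k^4)^*\otimes\mathcal O(L)$ and a section $\omega$ of $\Omega_X(2G-L)$ such that $y\wedge dy=\omega\otimes\eta$.*

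*Proof.* Let $\partial_1,\partial_2$ be the derivations belonging to local coordinates. The components of $y\wedge\partial_1y\wedge\partial_2y$ define global sections of $\mathcal O(K_X+3G)$. They vanish on $C_i$ for every good circle, because $y$ is projectively constant along $C_i$.

There are at least $99q$ good circles, whereas $(K_X+3G)\cdot H=6g-4<7q$. So these sections are zero. Thus $y,\partial_1y,\partial_2y$ span a 2-space at a general point. The section $y\wedge dy$ of $\Omega_X(2G)\otimes\bigwedge^2(k^4)^*$ is therefore a tensor of rank one. Choosing its second factor primitive makes the first factor regular. ∎

Away from its finitely many zeros, $\eta$ defines a rank 2 subbundle $W\subset\mathcal O^4$ with determinant $\mathcal O(-L)$. Generically, $W$ is the common kernel of $y$ and its derivatives. So the line $W$ lies in the plane $y$, and by (3) it contains $x^q$.

**Proposition 5.2.** *There are a nef divisor $M$ and a primitive section $\Phi$ of $\mathcal O(M)^4$ such that $\kappa(\Phi)=0$, $y(\Phi)=0$ and $(\partial y)(\Phi)=0$ for all $\partial$. Moreover,*

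1. *$M\cdot C_i\le4z_i$ for every good circle $c_i$;*
2. *$\gamma_P-1\le M\cdot E_P\le4(\gamma_P-1)$ for every active point $P$.*

*Proof.* For a local frame $(x^q,v)$ of $W$, put
$$\Phi_0=\kappa(v)\,x^q-\beta(x^q,v)\,v.$$
Then $\kappa(\Phi_0)=0$, and $\Phi_0$ vanishes only where the line $W$ lies on $\mathcal Q$. The expression is unchanged when a multiple of $x^q$ is added to $v$. It scales linearly with $x^q$ and quadratically with $v$.

Since $W/\mathcal O(-qH)\cong\mathcal O(qH-L)$, we obtain a section of $\mathcal O(2L-qH)^4$. It extends over the zeros of $\eta$, as $X$ is smooth. It is non-zero because $y$ is generically oval. Let $B$ be its divisor of zeros, let $\Phi$ be the resulting primitive section, and put $M=2L-qH-B$. The three stated identities hold by construction.

(1) At a general point of $C_i$ the plane $y$ is oval. Hence $C_i$ is not a component of $B$, and $\omega|_{C_i}\neq0$. As $y$ is projectively constant along $C_i$, the form $\omega|_{C_i}$ lies in the conormal bundle of $C_i$ twisted by $2G-L$. The conormal bundle has degree $q-1$, so $L\cdot C_i\le2z_i+q-1$. Therefore
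$$M\cdot C_i\le2L\cdot C_i-2q\le4z_i.$$

(2) Parametrise $E_P$ by $t$, so that $U_t=\langle P,v_0+tv_1\rangle$ and $T_P=\langle P,v_0,v_1\rangle$. Since $P$ is active, $y(v_1)\ne0$ for general $t$. Differentiating $y(v_0+tv_1)=0$ with respect to $t$ gives
$$y'(v_0+tv_1)=-y(v_1)\ne0.$$
So $y\wedge y'\ne0$, and $\omega$ restricts to a non-zero section of $\Omega_{E_P}(2G-L)$. This gives $L\cdot E_P\le2\gamma_P-2$.

For general $t$, the line $W_t=\ker y\cap\ker y'$ contains $P$ but not $v_0+tv_1$. The plane $y$ meets $T_P$ in $U_t$, so $W_t\not\subset T_P$. Writing $W_t=\langle P,v\rangle$, we have $\beta(P,v)\ne0$, and hence $\Phi_0\notin T_P$. In particular $E_P$ is not a component of $B$. Thus
$$M\cdot E_P\le2L\cdot E_P\le4(\gamma_P-1).$$

It also follows that $\lambda\wedge\Phi$ is non-zero at a general point of $E_P$. This linear form vanishes on $U$ and on $\Phi$, and so does $y$. Hence $\lambda\wedge\Phi=wy$, where $w$ is a section of $\mathcal O(\Lambda+M-G)$ which is not identically zero on $E_P$. Therefore $1+M\cdot E_P-\gamma_P\ge0$. ∎

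Put $h=\frac12M\cdot H\ge0$.

**Lemma 5.3.** *If $n_1\ge q^2/4$, then $h\le0.2q$.*

*Proof.* We estimate $G\cdot M$ from both sides.

Let $\tilde G=G+\sum_{P\text{ simple}}E_P$. By Proposition 5.2(2), we have $M\cdot E_P=0$ for simple $P$, so $\tilde G\cdot M=G\cdot M$. Also $\tilde G\cdot H=2g$ and $\tilde G^2=G^2+n_1\ge n_1$. Inequality (1) with $A=H$ gives
$$G\cdot M\ge2gh-\sqrt{2g^2-n_1}\,\sqrt{2h^2}\ge\frac{hn_1}{2g}\ge0.107\,qh.$$

Next let $A_1=(q-1)H+2\sum_{c_i\text{ good}}C_i$. As before, $A_1$ is nef, and
$$A_1^2\ge(q-1)(398q-2)\ge395q^2.$$
Propositions 4.2 and 5.2(1) give $G\cdot A_1\le2.3q^2$ and $M\cdot A_1\le2qh+1.28q^2$. Since $G^2,M^2\ge0$, inequality (1) yields
$$G\cdot M\le\frac{2(G\cdot A_1)(M\cdot A_1)}{A_1^2}\le0.024\,qh+0.015\,q^2.$$
Comparing the two estimates proves the lemma. ∎

**Proposition 5.4.** *Assume $(*)$ and $n_1\ge q^2/4$.*

1. *The family $\mathcal F$ contains two tangent circles.*
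2. *If $q$ is prime and $\mathcal Q$ is smooth, then at least $99q$ circles of $\mathcal F$ have a common point.*

*Proof.* (1) Let $c_i$ be good. We have $\sum_{P\in c_i}\gamma_P=2g-z_i$. Since $M$ is nef, we also have $\sum_{P\in c_i}M\cdot E_P\le2h$, with all terms non-negative. By Proposition 5.2(2), the active points contribute at most $q+1+2h$ to the first sum. Hence
$$\sum_{P\in c_i,\ P\text{ passive}}\gamma_P\ge2g-z_i-(q+1)-2h\ge0.6q-1-z_i.$$
Summed over the good circles, the right-hand side exceeds $58q^2$. If $\tau=0$, then by Lemma 4.3(2) and (3) the left-hand side sums to at most $\sum_P\gamma_P^2<2.7q^2$. This is a contradiction.

(2) From $y(\Phi)=(\partial y)(\Phi)=0$ we get $y(\partial\Phi)=0$. Therefore $x\wedge\Phi\wedge d\Phi=\omega'\otimes y$ for a section $\omega'$ of $\Omega_X(H+2M-G)$.

On a general line of a ruling, $\Omega_X$ is an extension of $\mathcal O(-2)$ by $\mathcal O$. Since $M\cdot f\le2h$, we have
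$$(H+2M-G)\cdot f\le1+4h-q<0.$$
So $\omega'$ vanishes on these lines, and $\omega'=0$.

Suppose that $\Phi\wedge\partial\Phi\ne0$ for some $\partial$. Then, at a general point, $x$ lies on the line $\langle\Phi,\partial\Phi\rangle$. Differentiating $\kappa(\Phi)=0$ shows that this line is tangent to $\mathcal Q$ at $\Phi$. It lies in the oval plane $y$, so it meets $\mathcal Q$ only in $\Phi$. Thus $x$ is proportional to $\Phi$. But then all derivatives of $y$ vanish on $x$, contrary to the observation after (3).

Hence the ratios of the coordinates of $\Phi$ have zero differential. As $q$ is the characteristic, they are $q$-th powers in $k(X)$. On a general line of either ruling they have degree at most $2h<q$, so they are constant there. Consequently $\Phi$ is a constant point $O\in\mathcal Q$.

Since $y(O)=0$, the conic of every good circle contains $O$. Two such conics meet only in rational points, so $O\in\mathcal P$. ∎

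## 6 Möbius and Minkowski planes

In this section $\mathcal Q$ is smooth.

### 6.1 2-intersecting families

**Lemma 6.1.** *Under $(*)$, we have $n_1\ge q^2/4$.*

*Proof.* Let $n_2$ be the number of active points with $\gamma_P=2$. We bound $n_1+n_2$ from below and $n_2$ from above.

By Lemma 4.3(2),
$$\sum_{P\text{ passive}}\gamma_P\le c_2(V(G))=c_2(V)-2(q+1)g+\sum_P\gamma_P+G^2.$$
With Lemma 4.1 this gives $\sum_{P\text{ active}}\gamma_P\ge2(q+1)g-(q+1)^2-G^2$. Using Lemma 4.3(3), we obtain
$$2(n_1+n_2)\ge\sum_{P\text{ active}}\gamma_P(3-\gamma_P)\ge6(q+1)g-3(q+1)^2-3G^2-2g^2.\tag{4}$$

Identify $\mathcal Q$ with $\mathbb P^1\times\mathbb P^1$ so that the Frobenius map is $(a,b)\mapsto(a^q,b^q)$ in the hyperbolic case and $(a,b)\mapsto(b^q,a^q)$ in the elliptic case. In the first case, let $\mathcal G$ consist of the $2(q+1)$ lines of $\mathcal Q$ defined over $\mathbb F_q$. In the second, let $\mathcal G$ consist of the two curves $a=b^q$ and $b=a^q$.

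In both cases the curves of $\mathcal G$ are smooth, and their classes add up to $(q+1)H$. Every point of $\mathcal P$ lies on exactly two of them, and these cross transversally there.

For $\Gamma\in\mathcal G$, let $\tilde\Gamma$ be its strict transform, $\Gamma^*$ its total transform, and $s_\Gamma$ its number of rational points. The class of $\Gamma^*$ is a non-negative combination of $f_1$ and $f_2$. So Proposition 4.2(2) gives
$$(G+H)\cdot\Gamma^*\ge(q+1)\,H\cdot\Gamma^*\ge s_\Gamma.\tag{5}$$

Let $T\subset\mathcal O^4$ be the kernel of $\beta(x,\cdot)$. It is the bundle of tangent planes, and its determinant is $\mathcal O(-H)$. Along $\tilde\Gamma$ the line $U$ lies on $\mathcal Q$, so $U\subset T$ there. Thus $y$ induces a map $\sigma_\Gamma\colon T/U\to\mathcal O(G)$ on $\tilde\Gamma$. This is a section of a line bundle of degree
$$(G+H-\Lambda)\cdot\tilde\Gamma\le(G+H)\cdot\Gamma^*-\sum_{P\in\Gamma\cap\mathcal P}\gamma_P.$$

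The section $\sigma_\Gamma$ vanishes over every passive point of $\Gamma$. If $\sigma_\Gamma\ne0$, it follows that
$$\sum_{P\in\Gamma\cap\mathcal P}(\gamma_P+\epsilon_P)\le(G+H)\cdot\Gamma^*,$$
where $\epsilon_P$ is 1 for passive points and 0 for active points. Every term on the left is at least 1. So such a curve $\Gamma$ contains at most $(G+H)\cdot\Gamma^*-s_\Gamma$ active points with $\gamma_P=2$.

Now let $P$ be active with $\gamma_P=2$. The two curves of $\mathcal G$ through $P$ meet $E_P$ in different points. By Lemma 4.3(1), one of them has $\sigma_\Gamma\ne0$. By (5) we may sum our bound over all of $\mathcal G$, which gives
$$n_2\le2(q+1)(g+1)-2s.$$
Combining this with (4), $s\ge q^2$ and Proposition 4.2, we find
$$n_1\ge2q^2-\tfrac32(q+1)^2-2(q+1)-g(g-q-1)-\tfrac32G^2\ge(2-1.53-0.186-0.021)\,q^2>\tfrac14q^2.\qquad∎$$

*Proof of Theorem 1.1 for Möbius and Minkowski planes.* A 2-intersecting family with at least $100q$ circles has a subfamily with exactly $100q$. By Lemma 2.1 this subfamily satisfies $(*)$, with $\tau=0$. This contradicts Lemma 6.1 and Proposition 5.4(1). ∎

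### 6.2 Intersecting families in planes of prime order

To reach $(*)$ from an arbitrary intersecting family, we need subfamilies with few tangent pairs.

**Lemma 6.2.** *Let $q$ be odd, and let $\mathcal A$ and $\mathcal B$ be non-empty sets of circles. The proportion $\rho$ of tangent pairs in $\mathcal A\times\mathcal B$ satisfies*
$$\rho^2\le\frac1{|\mathcal A|}+\frac{3q}{|\mathcal B|}.$$

*Proof.* In the dual space, the planes containing a tangent line of the conic of a circle $c$ form a quadric cone. Its vertex is the plane of $c$. The circles tangent to $c$ lie on its $q+1$ rational generators.

Let $c'\ne c$. Each of these generators meets the cone of $c'$ in at most two points, unless it passes through the vertex of that cone. At most one generator does so. Hence at most $3q$ circles are tangent to both $c$ and $c'$.

Let $d(b)$ be the number of circles of $\mathcal A$ tangent to $b$. The Cauchy–Schwarz inequality gives
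$$\rho^2|\mathcal A|^2|\mathcal B|\le\sum_{b\in\mathcal B}d(b)^2\le|\mathcal A||\mathcal B|+3q|\mathcal A|^2.\qquad∎$$

*Proof of Theorem 1.3.* Write $q=p$, and put $\varepsilon=10^{-8}$ and $C_0=4/\varepsilon^2$. There are at most $q^3+q$ circles. Taking $C=C_0^2+1$, we may therefore assume that $q\ge C_0$ and $|\mathcal F|\ge C_0q$. By Lemma 6.2, we have $\rho\le\varepsilon$ whenever $|\mathcal A|\ge q$ and $|\mathcal B|\ge C_0q$.

A random subfamily of $\mathcal F$ of size $100q$ has on average at most $\varepsilon(100q)^2$ tangent pairs. Choose one with no more than this number. It satisfies $(*)$. By Lemma 6.1 and Proposition 5.4(2), it contains a set $\mathcal A$ of $50q$ circles through some point $O$.

Let $\mathcal B$ be the set of circles of $\mathcal F$ missing $O$, and suppose that $|\mathcal B|\ge C_0q$. By averaging again, there is a set $\mathcal B'\subset\mathcal B$ of size $50q$ such that at most $2\varepsilon(50q)^2$ tangent pairs of $\mathcal A\cup\mathcal B'$ involve a circle of $\mathcal B'$. Then $\mathcal A\cup\mathcal B'$ satisfies $(*)$ as well. So at least $99q$ of its circles pass through some point $O'$.

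Some of these circles belong to $\mathcal B'$, so $O'\ne O$. At least $49q$ of them belong to $\mathcal A$, and hence contain both $O$ and $O'$. But two points lie on at most $q+1$ circles. Thus $|\mathcal B|<C_0q$. ∎

## 7 Laguerre planes

For even $q$, a 2-intersecting family in an ovoidal Laguerre plane has at most $q$ circles [Adr21, §5]. So let $q$ be odd.

We use the polynomial model. The points are the pairs in $(\mathbb F_q\cup\{\infty\})\times\mathbb F_q$. The circles are the graphs of the polynomials $\varphi=aZ^2+bZ+c$ over $\mathbb F_q$, with $\varphi(\infty)=a$.

Let $\delta(\varphi)=b^2-4ac$, and let $\langle\cdot,\cdot\rangle$ be the polar form of $\delta$. Distinct circles $\varphi$ and $\psi$ are tangent if and only if $\delta(\varphi-\psi)=0$. They meet in two points if and only if $\delta(\varphi-\psi)$ is a non-zero square.

The $q^2-1$ circles tangent to $0$ are $\zeta=r(Z-u)^2$ for $u\in\mathbb F_q$, and $\zeta=r$ for $u=\infty$, where $r\ne0$. For these,
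$$\langle\varphi,\zeta\rangle=-4r\,\varphi(u).\tag{6}$$
Such a circle $\zeta$ is tangent to a circle $\varphi$ with $\delta(\varphi)\neq0$ exactly when $\langle\varphi,\zeta\rangle=\delta(\varphi)$. By (6) and translation, two circles meeting in two points therefore have $q-1$ common tangent circles.

**Lemma 7.1.** *If there is a 2-intersecting family of $100q$ circles, then there is one for which at least $0.97q^2$ points lie on at least 50 of its circles.*

*Proof.* Let $\mathcal F$ be such a family, and put $N=100q$. For any circle $\zeta$, let $t(\zeta)$ be the number of members of $\mathcal F$ tangent to $\zeta$. Summing over all $q^3$ circles,
$$\sum_\zeta t(\zeta)=N(q^2-1),\qquad\sum_\zeta t(\zeta)(t(\zeta)-1)=N(N-1)(q-1).$$
It follows that $\sum_\zeta(t(\zeta)-100)^2\le100q^3$.

Call $\zeta$ *light* if $t(\zeta)\le50$. In that case $t(\zeta)\le(t(\zeta)-100)^2/50$. So the sum of $t(\zeta)$ over the light circles is at most $2q^3$. Hence some member of $\mathcal F$ is tangent to at most $0.02q^2$ light circles. After a translation, this member is $0$.

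For $\varphi\in\mathcal F\setminus\{0\}$, put $\varphi^*=\varphi/\delta(\varphi)$. We have
$$\delta(\varphi^*)=\frac1{\delta(\varphi)},\qquad\delta(\varphi^*-\psi^*)=\frac{\delta(\varphi-\psi)}{\delta(\varphi)\delta(\psi)}.$$
So $0$ and the circles $\varphi^*$ form a 2-intersecting family $\mathcal F^*$ of size $100q$.

Let $\zeta$ be tangent to $0$, with parameters $r$ and $u$. Then $\varphi$ is tangent to $\zeta$ if and only if $\langle\varphi^*,\zeta\rangle=1$. By (6), exactly $t(\zeta)-1$ circles of $\mathcal F^*$ pass through the point $(u,-1/(4r))$. Distinct circles $\zeta$ give distinct points, and at least $q^2-1-0.02q^2\ge0.97q^2$ of these circles are not light. ∎

*Proof of Theorem 1.1 for Laguerre planes.* Suppose that the theorem fails, and take a family as in Lemma 7.1. By Lemma 2.1 it satisfies $(*)$, with $\tau=0$.

There are at most $0.16q$ bad circles. So at most $0.16q(q+1)/49<0.01q^2$ points lie on 49 or more bad circles. Hence at least $0.96q^2$ points lie on at least two good circles.

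By Lemma 4.3(1) and (2), each of these points is simple or has $\gamma_P\ge2$. By Lemma 4.3(3),
$$2.7q^2>\sum_P\gamma_P^2\ge4\cdot0.96q^2-3n_1.$$
Thus $n_1>0.38q^2$, which contradicts Proposition 5.4(1). ∎

*Proof of Corollary 1.2.* The circles of the Miquelian Minkowski plane are the graphs of the elements of $\mathrm{PGL}(2,q)$. This gives (1).

The known finite circle geometries are listed in [Adr22, §2.1]. Apart from the Miquelian and Suzuki–Tits planes, they are ovoidal Laguerre planes of even order and one family of Minkowski planes. For the former, the bound $q$ applies.

In the latter, the circles are the graphs of $u\mapsto m(u)$ for $m\in\mathrm{PSL}(2,q)$, and of $u\mapsto m(u^\sigma)$ for $m\in\mathrm{PGL}(2,q)\setminus\mathrm{PSL}(2,q)$, where $\sigma$ is a fixed field automorphism. Apply (1) to each of the two types of circles separately. ∎

## 8 Concluding remarks

We have not optimised the constant 100. The bundle $V_N$ of §4 is already unstable when a 2-intersecting family has slightly more than $3q$ circles, while the computed maxima in [BB89, Adr21] never exceed $2q$. The following questions remain open.

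- Does every 2-intersecting family in a Miquelian circle geometry have at most $2q+O(1)$ circles?
- Does a linear bound hold in the Suzuki–Tits Möbius planes?
- Does Theorem 1.3 extend to all orders which are not squares?
- Is there an analogue of Theorem 1.3 for Laguerre planes, allowing also for families of circles tangent to a fixed circle?
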